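\documentclass[aps,onecolumn,11pt]{revtex4-2}

\usepackage{bm}
\usepackage{amsmath,amssymb}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hb}{\widehat{\sf b}}
\newcommand{\he}{\widehat{\sf e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mic}{{\rm mic}}
\newcommand{\gc}{{\rm gc}}
\newcommand{\VM}{{\rm VM}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Hamiltonian reduction of the Vlasov-Maxwell equations to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
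The self-consistent Vlasov-Maxwell equations in a strong inhomogeneous magnetic field are reduced to all orders in the inverse field strength $\eps$, by a Poisson map that acts on the particles and the fields together. The reduced bracket has a closed form, which is the same at every order, and the reduced Hamiltonian follows from an explicit recursion of functional Lie transforms. Every truncation is an exactly Hamiltonian guiding-center system with polarization and magnetization, and the total magnetic moment is an adiabatic invariant to all orders. In the reduced bracket the microscopic magnetic field fails to commute with itself at order $\eps^3$, so generators that depend on the electric field cannot be avoided. For $N\geq4$, uniformly smooth solutions of the system of order $N$ are followed by exact Vlasov-Maxwell solutions with an error $O(\eps^{N+1})$.
\end{abstract}

\maketitle

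\section{Introduction}

A reduced model is most useful when it keeps the Hamiltonian structure of its parent, when it closes on the slow variables, and when its accuracy can be raised at will. For one particle in prescribed fields, guiding-center theory meets these requirements to all orders \cite{Kruskal,Littlejohn,allorders}. The resulting particle Lagrangian can be inserted into an action for the fields, as is done for a quasineutral model in Ref.~\cite{SB}. At high order, however, this Lagrangian contains time derivatives of the fields, so it does not by itself supply a bracket and a Hamiltonian on the instantaneous states of the plasma.

Chandre, Brizard and Tassi \cite{CBT} proposed to work directly with the Vlasov-Maxwell bracket \cite{MMW}, using Lie transforms generated by a functional $\cS$. They expressed the macroscopic fields in terms of a given $\cS$, and removed the gyroangle at first order in a static external field. They left open the construction of $\cS$ when it depends on the electric field. Later work showed how a given particle model, or a given change of particle coordinates, lifts to the field bracket \cite{Morrison13,lift}. Hamiltonian structures were found for gyrokinetics at second order in the fluctuations \cite{BBMQ}, and for guiding-center theory with dipole polarization and magnetization \cite{Brizard24}. A variational guiding-center theory is available at second order \cite{Brizard23}. To our knowledge, none of these works gives a closed Hamiltonian reduction of the Vlasov-Maxwell equations at arbitrary order.

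In this article we construct such a reduction for
\begin{gather}
\pa_t f+\bv\cdot\nabla f+\kappa\left[\bE_\mic+\bv\times\left(\eps^{-1}\bB_0+\bB_\mic\right)\right]\cdot\pa_\bv f=0,\label{vlasov}\\
\pa_t\bE_\mic=\nabla\times\bB_\mic-\sum e\int f\,\bv\,d^3v,\qquad
\pa_t\bB_\mic=-\nabla\times\bE_\mic .\label{maxwell}
\end{gather}
We use rationalized units with $c=1$. There are finitely many species, each with $\kappa\equiv e/m\neq0$, and a bare $\sum$ runs over them. The background $\bB_0(\bx)=B_0\hb$ is any smooth, divergence-free, nowhere vanishing field on a periodic box. All states are smooth and compactly supported in $\bv$, and all magnetic fields are divergence-free. We write
\be
u=\bv\cdot\hb,\qquad \bv_\perp=\bv-u\hb,\qquad \mu=\frac{m|\bv_\perp|^2}{2B_0},\qquad \Omega=\kappa B_0,\qquad \bm\rho=\frac{\hb\times\bv}{\Omega}.
\ee
The gyroangle $\theta$ is defined by $\pa_\theta=(\bv\times\hb)\cdot\pa_\bv$, and $\langle\cdot\rangle$ is the average over $\theta$. A state is \emph{gyrotropic} if its distribution functions do not depend on $\theta$. Our results are the following.

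(i) There is a near-identity formal map $\Phi:(F,\bD,\bB)\mapsto(f,\bE_\mic,\bB_\mic)$ that carries an explicit guiding-center bracket $[\cdot,\cdot]_\gc$ to the Vlasov-Maxwell bracket, and for which the energy becomes a series of local functionals satisfying
\be
\oH=\sum_{j\geq0}\eps^j\,\oH_j,\qquad [\oH_j,\mathcal M]_\gc=0,\qquad \mathcal M\equiv\sum\int F\mu\,d^6z .
\label{normal}
\ee
No nonresonance condition on the species is needed.

(ii) For every $N$, the truncation $\oH^{(N)}=\sum_{j\leq N}\eps^j\oH_j$ defines a closed, exactly Hamiltonian system on gyrotropic states. Its field equations are
\be
\pa_t\bD=\nabla\times\mathbf H-\mathbf J_{\rm R},\qquad \pa_t\bB=-\nabla\times\bE,\qquad
\bE\equiv\frac{\delta\oH^{(N)}}{\delta\bD},\qquad \mathbf H\equiv\frac{\delta\oH^{(N)}}{\delta\bB},
\label{redmax}
\ee
where $\mathbf J_{\rm R}$ is the guiding-center current.

(iii) No reduction with these properties can leave the magnetic field unchanged. The obstruction appears at order $\eps^3$ and is given by Eq.~(\ref{BB}).

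(iv) For $N\geq4$, the image of a uniformly smooth solution of the reduced system stays within $O(\eps^{N+1})$ of an exact solution of Eqs.~(\ref{vlasov})--(\ref{maxwell}), on a time interval independent of $\eps$.

The main difficulty is that the fast motion of the plasma, unlike that of one particle, is not periodic. It involves the continuum of frequencies $\Omega(\bx)/\eps$, so Kruskal's theory \cite{Kruskal} does not apply. Self-consistency also produces terms that are nonlinear in $F$, which couple these frequencies. We control these terms by keeping every functional local in space, so that frequencies are only ever compared at the same point.

Section~\ref{sec:lie} sets up the brackets and transformations. Section~\ref{sec:strong} proves (i) and computes the lowest orders. Section~\ref{sec:red} proves (ii) and (iii), and Sec.~\ref{sec:acc} proves (iv). Infinite series in $\eps$ are formal throughout.

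\section{Brackets and functional Lie transforms}
\label{sec:lie}

For each species, let $\lambda$ be a one-form on the space of $z=(\bx,\bv)$ that does not depend on the state, and assume that
\be
\omega=d\lambda+e\,\iota_{\bB_0/\eps+\bB}\,d^3x
\label{omega}
\ee
is nondegenerate. A one-form $\xi$ defines a vector field $X_\xi$ by $\iota_{X_\xi}\omega=-\xi$, and the Poisson tensor is $\Pi(\xi,\eta)=\xi(X_\eta)$. Let $F$ be a density with respect to $d^6z=d^3x\,d^3v$, and let subscripts denote functional derivatives. Following Ref.~\cite{BBMQ}, we set $\xi_\cF=d\cF_F-e\,\cF_\bD\cdot d\bx$ and
\be
[\cF,\cG]=\sum\int F\,\Pi(\xi_\cF,\xi_\cG)\,d^6z+\int\left(\cF_\bD\cdot\nabla\times\cG_\bB-\cG_\bD\cdot\nabla\times\cF_\bB\right)d^3x .
\label{bracket}
\ee
With $X=X_{\xi_\cG}$, the Hamiltonian flow of $\cG$ is
\be
\pa_tF=-{\rm div}(FX),\qquad \pa_t\bD=\nabla\times\cG_\bB-\sum e\int FX^\bx d^3v,\qquad \pa_t\bB=-\nabla\times\cG_\bD .
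\label{flow}
\ee
For $\lambda=m\bv\cdot d\bx$ and $(F,\bD,\bB)=(f,\bE_\mic,\bB_\mic)$, Eq.~(\ref{bracket}) is the Vlasov-Maxwell bracket $[\cdot,\cdot]_\VM$. Equations~(\ref{vlasov})--(\ref{maxwell}) are then generated by
\be
\cH=\sum\int\frac m2|\bv|^2f\,d^6z+\frac12\int\left(|\bE_\mic|^2+|\bB_\mic|^2\right)d^3x .
\ee

We need two identities. Second functional derivatives cancel in both, so it suffices to check them on linear functionals $\cF_i$, with one-forms $\xi_i$ and vector fields $X_i$. Along the flow of $\cF_i$, the change of $\bB$ produces the variation $\delta_i\omega=d\xi_i$. Hence, for a fixed one-form $\eta$ and a function $k(z;\bB)$,
\be
\delta_iX_\eta=X_{\iota_{X_\eta}d\xi_i},\qquad
\Big[\sum\int Fk\,d^6z,\;\cF_i\Big]=\sum\int F\,(X_ik+\delta_ik)\,d^6z .
\label{vary}
\ee

The first identity is that of Jacobi (see also Refs.~\cite{BBMQ,Brizard24}). Taking $k=\Pi(\xi_1,\xi_2)=-\omega(X_1,X_2)$ gives
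\[
[[\cF_1,\cF_2],\cF_3]=\sum\int F\left\{-X_3\,\omega(X_1,X_2)+d\xi_3(X_1,X_2)\right\}d^6z .
\]
Since $d\xi_3(X_1,X_2)=X_1\,\omega(X_2,X_3)+X_2\,\omega(X_3,X_1)-\omega([X_1,X_2],X_3)$, the cyclic sum of the braces is $d\omega(X_1,X_2,X_3)=0$.

The second identity lifts Moser's deformation argument \cite{Moser} to the field bracket. Let $\lambda_s$, $0\leq s\leq1$, be a path of one-forms, with brackets $[\cdot,\cdot]_s$. Define $Y_s$ by
\be
\iota_{Y_s}\omega_s=-\pa_s\lambda_s,
\label{Y}
\ee
so that $(\pa_s+L_{Y_s})\omega_s=0$ and $(\pa_s+L_{Y_s})\Pi_s=0$, where $L$ is the Lie derivative. We move the particles along $Y_s$ and let the resulting current change the electric variable:
\be
\pa_sF=-{\rm div}(FY_s),\qquad \pa_s\bD=-\sum e\int FY_s^\bx\,d^3v,\qquad \pa_s\bB=0 .
\label{moser}
\ee
\emph{The flow $\Psi_0$ of Eq.~(\ref{moser}) from $s=0$ to $s=1$ is a Poisson map from $[\cdot,\cdot]_{s=0}$ to $[\cdot,\cdot]_{s=1}$.} To see this, let $\mathcal Y$ be the derivative along the flow. We must show that
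\be
(\pa_s+\mathcal Y)[\cF_1,\cF_2]_s=[\mathcal Y\cF_1,\cF_2]_s+[\cF_1,\mathcal Y\cF_2]_s .
\label{inter}
\ee
The last integral in Eq.~(\ref{bracket}) is constant for linear functionals, so the left side equals
\[
\sum\int F\left\{\Pi(L_Y\xi_1,\xi_2)+\Pi(\xi_1,L_Y\xi_2)\right\}d^6z .
\]
On the right side, $\mathcal Y\cF_1=\sum\int F\,\xi_1(Y)\,d^6z$, and Eq.~(\ref{vary}) gives
\[
[\mathcal Y\cF_1,\cF_2]_s=\sum\int F\left\{\Pi(d\iota_Y\xi_1,\xi_2)+\Pi(\xi_1,\iota_Yd\xi_2)\right\}d^6z .
\]
Subtracting the same expression with $1$ and $2$ exchanged, and using $L_Y=d\iota_Y+\iota_Yd$, we obtain Eq.~(\ref{inter}).

Finally, we specify the class of functionals. A \emph{moment} is an integral $\int q(\bx,\bv)F\,d^3v$ for one species, with $q$ smooth in $\bx$ and polynomial in $\bv$. A \emph{local functional} is a finite sum of monomials
\be
\cG=\int a(\bx)\prod_{i=1}^r\pa^{\alpha_i}\phi_i(\bx)\,d^3x ,
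\label{mono}
\ee
where $a$ is smooth and each $\phi_i$ is a moment or a component of $\bD$ or $\bB$. The functional derivatives of $\cG$ are sums of products of the same kind, multiplied in the case of $\cG_F$ by polynomials in $\bv$. Suppose that the coefficients of the $\eps$-expansions of $\Pi$ and $Y$ are polynomial in $\bv$ and $\bB$. Then the bracket and $\mathcal Y$ preserve series of local functionals.

We write $\pounds_\cS\cF=[\cS,\cF]$. If $\pounds_\cS$ raises the order in $\eps$, the time-one flow $\Psi$ of $\cS$ is a formal Poisson map, and $\cF\circ\Psi={\rm e}^{-\pounds_\cS}\cF$ is the functional Lie transform of Ref.~\cite{CBT}. Each coefficient of $\Psi$ is a finite expression in the state, its derivatives and its moments.

\section{Case of a strong magnetic field}
\label{sec:strong}

\subsection{Guiding-center bracket}

We choose the path
\be
\lambda_s=m\,(u\hb+s\bv_\perp)\cdot d\bx-\frac{\eps m}{2}(1-s^2)\,\bm\rho\cdot d\bv_\perp ,
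\label{path}
\ee
which is globally defined and polynomial in $\bv$. At $s=1$ it gives $[\cdot,\cdot]_\VM$, and we define $[\cdot,\cdot]_\gc$ as the bracket at $s=0$. In a local right-handed orthonormal frame $(\he_1,\he_2,\hb)$, with $\bR=\nabla\he_1\cdot\he_2$, the last term of Eq.~(\ref{path}) equals $\eps(1-s^2)(\mu/\kappa)(d\theta-\bR\cdot d\bx)$. Thus $\omega_0$ is Littlejohn's form \cite{Littlejohn}:
\begin{gather}
\omega_0=e\,\iota_{\bB^*}d^3x+m\,du\wedge(\hb\cdot d\bx)+\frac\eps\kappa\,d\mu\wedge(d\theta-\bR\cdot d\bx),\label{omega0}\\
\bB^*=\frac{\bB_0}{\eps}+\bB+\frac u\kappa\nabla\times\hb-\frac{\eps\mu}{e\kappa}\nabla\times\bR .\nonumber
\end{gather}
It is nondegenerate where $B^*_\parallel\equiv\hb\cdot\bB^*\neq0$, which holds on the support of $F$ for small $\eps$. It is invariant under $\pa_\theta$, and $X_{d\mu}=(\kappa/\eps)\pa_\theta$ exactly.

The factor $1-s^2$ makes $Y_s$ small, even though $\Pi_s$ is singular in $\eps$. More precisely,
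\be
\Pi_s(dh,dk)=\frac{\Omega}{\eps m}\,\hb\cdot(\pa_\bv h\times\pa_\bv k)+O(1),\qquad Y_s=O(\eps),\qquad Y_s^\bx=\eps\bm\rho+O(\eps^2),
\label{orders}
\ee
and all expansion coefficients are polynomial in $(s,\bv,\bB)$. To prove this, let $v_i=\bv\cdot\he_i$ and introduce the coframe
\begin{gather*}
\eta^1=\eps^{-1/2}\Big(\he_1\cdot d\bx+\frac{\eps s}{\Omega}dv_2\Big),\qquad
\eta^2=\eps^{-1/2}\Big(\he_2\cdot d\bx-\frac{\eps s}{\Omega}dv_1\Big),\\
\eta^3=\hb\cdot d\bx,\qquad \eta^4=du,\qquad \eta^5=\eps^{1/2}dv_1,\qquad \eta^6=\eps^{1/2}dv_2 .
\end{gather*}
Differentiating Eq.~(\ref{path}), we find
\begin{align}
\omega_s&=eB_0\,\eta^1\wedge\eta^2+m\,\eta^4\wedge\eta^3-\frac m\Omega\,\eta^5\wedge\eta^6+O(\eps^{1/2}),\label{frame}\\
\pa_s\lambda_s&=\eps^{1/2}m\,(v_1\eta^1+v_2\eta^2)+O(\eps).\nonumber
\end{align}
The remainder in Eq.~(\ref{frame}) consists of terms $O(1)\,dx^a\wedge dx^b$ and $O(\eps)\,dv_i\wedge dx^a$. Its components in the coframe are $O(\eps^{1/2})$, because those of $\he_i\cdot d\bx$ are, and they are polynomial in $(\eps^{1/2},s,\bv,\bB)$. We can therefore invert Eq.~(\ref{frame}) by a Neumann series. This gives $\eta^1(Y)=-\eps^{1/2}v_2/\Omega+O(\eps)$, $\eta^2(Y)=\eps^{1/2}v_1/\Omega+O(\eps)$, and $\eta^a(Y)=O(\eps)$ for $a\geq3$. Returning to the coordinates $(\bx,u,v_1,v_2)$, we obtain Eq.~(\ref{orders}) with remainders that are larger by at most $\eps^{-1/2}$. In these coordinates $\Pi_s$ and $Y_s$ are rational in $\eps$, so the half-integer powers are absent and Eq.~(\ref{orders}) follows.

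The map $\Psi_0$ is therefore near-identity, and it absorbs all corrections to the bracket. If $(\bx(s),\bv(s))$ is the integral curve of $Y_s$ that starts at $z$, the energy becomes
\begin{gather}
\cH\circ\Psi_0=\sum\int F\,\frac m2|\bv(1)|^2d^6z+\frac12\int\left(|\bD-\mathbf P_Y|^2+|\bB|^2\right)d^3x,\label{HPsi}\\
\mathbf P_Y(\mathbf r)=\sum e\int F\int_0^1\frac{d\bx(s)}{ds}\,\delta^3(\mathbf r-\bx(s))\,ds\,d^6z=\eps\sum e\int F\bm\rho\,d^3v+O(\eps^2).\nonumber
\end{gather}
Line-integral polarizations of this type go back to Power, Zienau and Woolley \cite{PZW}. By Sec.~\ref{sec:lie}, Eq.~(\ref{HPsi}) expands as a series $\sum_j\eps^j\cH_j$ of local functionals, with
\be
\cH_0=\sum\int F\Big(\frac m2u^2+\mu B_0\Big)d^6z+\frac12\int\left(|\bD|^2+|\bB|^2\right)d^3x .
\ee

\subsection{Elimination of the gyroangle}

Let $[\cdot,\cdot]_{-1}$ be the coefficient of $\eps^{-1}$ in $[\cdot,\cdot]_\gc$. The operator to be inverted is the derivation
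\be
\mathsf L\cF\equiv[\cF,\cH_0]_{-1}=\sum\int F\,\Omega\,\pa_\theta\cF_F\,d^6z .
\ee
A polynomial $q$ is a finite sum of globally defined polynomial harmonics, for which $\pa_\theta q={\rm i}\ell q$. We may therefore assume that each factor in Eq.~(\ref{mono}) satisfies
\be
\mathsf L\phi_i(\bx)={\rm i}\,\nu_iB_0(\bx)\,\phi_i(\bx),
\label{eigen}
\ee
with $\nu_i=\ell\kappa$ for a moment and $\nu_i=0$ for a field component. We call the monomial \emph{resonant} if $\nu\equiv\nu_1+\dots+\nu_r$ vanishes.

The flow of $\eps\mathcal M$ is the rotation $\mathsf T_\varphi:\theta\mapsto\theta+\kappa\varphi$, applied to all species at once. It multiplies a monomial by ${\rm e}^{{\rm i}\nu\varphi}$. The resonant part of a local functional is thus its mean over $\varphi$, and it commutes with $\mathcal M$.

When $\nabla B_0\neq0$, a monomial is generally not an eigenvector of $\mathsf L$, because the derivatives in Eq.~(\ref{mono}) also act on $B_0$. Nevertheless, \emph{for $\nu\neq0$ the equation $\mathsf L\cS=\cG$ has the local solution}
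\be
\cS=\int a(\bx)\left[\pa_{\bx_1}^{\alpha_1}\cdots\pa_{\bx_r}^{\alpha_r}\,
\frac{\phi_1(\bx_1)\cdots\phi_r(\bx_r)}{{\rm i}\,\{\nu_1B_0(\bx_1)+\dots+\nu_rB_0(\bx_r)\}}\right]_{\bx_1=\dots=\bx_r=\bx}d^3x .
\label{solution}
\ee
Indeed, by Eq.~(\ref{eigen}), $\mathsf L$ multiplies the numerator by the denominator. On the diagonal the denominator equals ${\rm i}\nu B_0(\bx)$, which never vanishes. The Leibniz rule then turns Eq.~(\ref{solution}) into a finite sum of monomials with smooth coefficients and the same $\nu$. Resonances between distinct points play no role. Conjugate monomials give conjugate solutions, so real functionals give real generators.

We now proceed by induction, with a product of Lie transforms as in Ref.~\cite{DF}. Suppose that the coefficients of order less than $j\geq1$ are resonant, which is true of $\oH_0=\cH_0$. Split the coefficient of $\eps^j$ into its resonant part $\oH_j$ and a remainder $\cG_j$, and solve $\mathsf L\cS_j=\cG_j$ by Eq.~(\ref{solution}). The bracket $[\cdot,\cdot]_\gc$ is $O(\eps^{-1})$, so $\eps^{j+1}\pounds_{\cS_j}$ raises the order by at least $j$. The transform $\exp(-\eps^{j+1}\pounds_{\cS_j})$ therefore changes the Hamiltonian by $-\eps^j\cG_j+O(\eps^{j+1})$, and all coefficients remain local. This completes the induction.

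Let $\Psi_j$ be the time-one flow of $\eps^{j+1}\cS_j$. We obtain
\be
\Phi=\Psi_0\circ\Psi_1\circ\Psi_2\circ\cdots,\qquad
\oH=\cH\circ\Phi=\cdots{\rm e}^{-\eps^3\pounds_{\cS_2}}\,{\rm e}^{-\eps^2\pounds_{\cS_1}}(\cH\circ\Psi_0),
\label{Phi}
\ee
where each order involves finitely many factors. This proves (i). In the original variables, $\mathcal M\circ\Phi^{-1}=\sum\int f\mu\,d^6z+O(\eps)$ is a series of local functionals that commutes with $\cH$ to all orders. If the ratios $\kappa$ are rationally independent, a resonant monomial has zero total harmonic in each species, and each species then has its own invariant.

\subsection{Lowest orders}

Write $Y_s=\eps Y_{(1)}+\eps^2Y_{(2)}+\cdots$. In the coordinates $(\bx,u,\mu,\theta)$, set
\[
\nabla^*=\nabla+\bR\,\pa_\theta,\qquad \mathbf C=\bB+\kappa^{-1}\nabla^*\times(u\hb+s\bv_\perp),\qquad y=e\,(\bv\times\hb)\cdot Y_{(2)}^\bx .
\]
We evaluate Eq.~(\ref{Y}) on $\pa_\theta$ at order $\eps^2$, and on $\bv_\perp\cdot\nabla^*$ and $\hb\cdot\nabla^*$ at order $\eps$. This gives
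\[
(1-s^2)Y_{(1)}^\mu=sy,\qquad B_0\big(y+sY_{(1)}^\mu\big)=2\mu\,\hb\cdot\mathbf C,\qquad B_0Y_{(1)}^u=-\bv_\perp\cdot\mathbf C,
\]
whence $B_0Y^\mu_{(1)}=2s\mu\,\hb\cdot\mathbf C$. Equation~(\ref{HPsi}) then yields $\cH_1=\sum\int Fh_1\,d^6z$, with
\be
h_1=\bm\rho\cdot(\mu\nabla B_0-e\bD)+\int_0^1\Big(2s\mu\,\hb-\frac{mu}{B_0}\bv_\perp\Big)\cdot\mathbf C\,ds .
\ee
Let $\tau=\hb\cdot\nabla\times\hb$. From $\nabla^*\bv_\perp=\frac12(\nabla\ln B_0)\bv_\perp-(\nabla\hb\cdot\bv_\perp)\hb$ we get $\langle\bv_\perp\cdot\nabla^*\times\bv_\perp\rangle=\mu B_0\tau/m$. Therefore
\be
\oH_1=\sum\int F\mu\Big(\hb\cdot\bB+\frac{u\tau}{2\kappa}\Big)d^6z,\qquad
\cS_1=\sum\int F\,\frac{e\,\bD\cdot\bv_\perp}{\Omega^2}\,d^6z+\cS_1'(F,\bB),
\label{first}
\ee
where $\cS_1'$ is linear in $F$. The term in $\tau$ agrees with the external-field result of Refs.~\cite{Littlejohn,CBT}.

The bracket of a nonresonant functional with a resonant one is nonresonant. Hence $\oH_2$ is the resonant part of $\cH_2-\frac12[\cS_1,\mathsf L\cS_1]_{-1}$. Terms quadratic in $F$ come only from $|\mathbf P_Y|^2$, and terms quadratic in $\bD$ come only from the bracket. Using Eqs.~(\ref{orders}) and (\ref{first}), we find
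\be
\oH_2=\int\frac{1}{2B_0^2}\Big(\sum_\kappa|\mathbf Q_\kappa|^2-|\bD_\perp|^2\sum mn\Big)d^3x+\oH_2',
\label{second}
\ee
where $\oH_2'$ is linear in $F$ and at most linear in $\bD$. Here $n=\int F\,d^3v$, and $\mathbf Q_\kappa$ is the sum of $m\int F\bv_\perp d^3v$ over the species that share the ratio $\kappa$. The first term is a two-body interaction that depends on differences of gyroangles, so $\oH$ is not a functional of $\langle F\rangle$ alone.

Equation~(\ref{second}) can be checked on one homogeneous species in a uniform field with $\bB=0$, where $\oH_2'$ does not contribute. The exact frequencies of the perpendicular mean velocity and electric field solve $\varpi^2-\varpi\Omega/\eps=\omega_p^2$, with $\omega_p^2=e^2n/m$. With $\chi=\eps^2mn/B_0^2$, the roots are
\[
\varpi_+=\frac\Omega\eps\,(1+\chi+\cdots),\qquad \varpi_-=-\frac{\eps\omega_p^2}{\Omega}\,(1-\chi+\cdots).
\]
The two explicit terms of Eq.~(\ref{second}) produce the factors $1+\chi$ and $1-\chi$, respectively.

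\section{Reduced Vlasov-Maxwell equations}
\label{sec:red}

\subsection{Polarization and magnetization}

The gyrotropic states are the fixed points of $\mathsf T_\varphi$. Since $\mathsf T_\varphi$ preserves both $[\cdot,\cdot]_\gc$ and $\oH^{(N)}$, the Hamiltonian vector field of $\oH^{(N)}$ is tangent to this set, and $h\equiv\delta\oH^{(N)}/\delta F$ is independent of $\theta$ there.

Because $\omega_0$ is invariant under $\pa_\theta$, the functionals of $(\langle F\rangle,\bD,\bB)$ form a subalgebra. This defines a bracket $[\cdot,\cdot]_{\rm R}$ on gyrotropic states, which satisfies the Jacobi identity exactly at finite $\eps$. At a gyrotropic state, $\oH^{(N)}(F,\bD,\bB)$ and $\oH^{(N)}(\langle F\rangle,\bD,\bB)$ have the same differential. The restricted dynamics is therefore Hamiltonian for $[\cdot,\cdot]_{\rm R}$, which proves (ii).

To write it out, we solve $\iota_X\omega_0=-dh+e\bE\cdot d\bx$. With $e\bE^*=e\bE-\nabla h$, Eq.~(\ref{omega0}) gives
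\be
\dot\bx=\frac{\bB^*}{mB_\parallel^*}\frac{\pa h}{\pa u}+\frac{\bE^*\times\hb}{B^*_\parallel},\qquad
\dot u=\kappa\,\frac{\bE^*\cdot\bB^*}{B^*_\parallel},\qquad \dot\mu=0 .
\ee
Since $d^3v=(B_0/m)\,du\,d\mu\,d\theta$, the system~(\ref{flow}) consists of Eq.~(\ref{redmax}) together with
\be
\pa_t(B_0F)+\nabla\cdot(B_0F\dot\bx)+\pa_u(B_0F\dot u)=0,\qquad \mathbf J_{\rm R}=\sum e\int F\,\dot\bx\,d^3v .
\ee
The flows~(\ref{flow}) and (\ref{moser}) conserve $\nabla\cdot\bD-\sum en$, so Gauss's law becomes $\nabla\cdot\bD=\sum en$.

At every order $N\geq2$, the polarization and magnetization are the local expressions
\begin{align}
\mathbf P&\equiv\bD-\bE=-\sum_{j=2}^N\eps^j\frac{\delta\oH_j}{\delta\bD}
=\eps^2\Big(\frac{\sum mn}{B_0^2}\,\bD_\perp-\frac{\delta\oH_2'}{\delta\bD}\Big)+O(\eps^3),\\
\mathbf M&\equiv\bB-\mathbf H=-\sum_{j=1}^N\eps^j\frac{\delta\oH_j}{\delta\bB}
=-\eps\,\hb\sum\int F\mu\,d^3v+O(\eps^2).
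\end{align}
They contain no time derivatives. We have defined $\mathbf H$ as a derivative of the energy, as in Refs.~\cite{Morrison13,BBMQ}. In Ref.~\cite{CBT} the same symbol denotes the Lie-transformed magnetic field, which corresponds to our $\bB$.

\subsection{Why the magnetic field must be transformed}

Let $\Sigma$ be the image under $\Phi$ of the gyrotropic states. It is a formal slow manifold \cite{slow}, and it does not depend on our choices: \emph{$\Sigma$ is the set swept out by the solutions of Eqs.~(\ref{vlasov})--(\ref{maxwell}) that are formal power series in $\eps$.} Indeed, pull such a solution back by $\Phi$, and suppose that $F-\langle F\rangle=\eps^j\widetilde F+O(\eps^{j+1})$. The only singular term in the equations generated by $\oH$ is $-\eps^{-1}\Omega\,\pa_\theta F$. Their nongyrotropic part at order $\eps^{j-1}$ thus reads $\Omega\,\pa_\theta\widetilde F=0$, which forces $\widetilde F=0$. Conversely, the power-series construction of Sec.~\ref{sec:acc} gives such a solution through each point of $\Sigma$.

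The bracket $[\cdot,\cdot]_{\rm R}$ is also intrinsic. It is obtained by extending functionals off $\Sigma$ so that their Hamiltonian vector fields are tangent to $\Sigma$, and then taking $[\cdot,\cdot]_\VM$. Tangency makes the result independent of the extensions. It is the Dirac bracket induced on $\Sigma$.

We now compute it for two functionals $\mathcal B=\int\mathbf c\cdot\bB_\mic\,d^3x$ and $\mathcal B'=\int\mathbf c'\cdot\bB_\mic\,d^3x$. Set $\mathbf a=\nabla\times\mathbf c$ and $\mathbf a'=\nabla\times\mathbf c'$. Since $\Psi_0$ fixes $\bB$, Eqs.~(\ref{Phi}) and (\ref{first}) give
\[
\mathcal B\circ\Phi=\int\mathbf c\cdot\bB\,d^3x-\eps^2\sum\int F\,\frac{e\,\mathbf a\cdot\bv_\perp}{\Omega^2}\,d^6z+O(\eps^3).
\]
The oscillating part of the $F$-derivative is $\widetilde k=-\eps^2e\,\mathbf a\cdot\bv_\perp/\Omega^2+O(\eps^3)$, and similarly for $\widetilde k'$. At a gyrotropic state, cross terms between averaged and oscillating parts integrate to zero. Hence
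\[
0=[\mathcal B,\mathcal B']_\VM\circ\Phi=[\mathcal B,\mathcal B']_{\rm R}+\sum\int F\,\Pi_0(d\widetilde k,d\widetilde k')\,d^6z .
\]
With Eq.~(\ref{orders}), we conclude that
\be
[\mathcal B,\mathcal B']_{\rm R}=-\eps^3\int\Big(\sum\frac{m^2n}{e}\Big)\frac{\hb\cdot(\mathbf a\times\mathbf a')}{B_0^3}\,d^3x+O(\eps^4).
\label{BB}
\ee
The coefficient $\sum m^2n/e$ is nonzero in a neutral electron-ion plasma.

In any bracket of the form~(\ref{bracket}), and in those of Refs.~\cite{Morrison13,Brizard24}, two functionals of the magnetic variable commute. If that variable is $\bB_\mic$, such a bracket cannot agree at order $\eps^3$ with the one inherited from the Vlasov-Maxwell equations. This proves (iii). By Eq.~(\ref{flow}), a generator changes $\bB$ only through its dependence on the electric variable, so the case left open in Ref.~\cite{CBT} is unavoidable. A mechanical analogue of Eq.~(\ref{BB}) is the noncommuting position of a planar particle whose Lagrangian contains $\dot\bx\times\ddot\bx$ \cite{LSZ}.

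\section{Accuracy of the reduced equations}
\label{sec:acc}

Rigorous results on strongly magnetized Vlasov equations include Refs.~\cite{rigorous}. Here we justify the reduction at arbitrarily high order. We use $\eps$-weighted norms, as in nonlinear geometric optics \cite{Gues}. We also use the classical local theory \cite{local}: smooth data with compact velocity support have a unique smooth solution, which continues as long as its velocity support and its $H^8$ norm stay bounded.

A family of states on $[0,T]$ is \emph{uniformly smooth} if its velocity support and each of its $z$-derivatives, including the zeroth, are bounded uniformly in $t$ and $\eps$. In this section, $O(\eps^p)$ means $\eps^p$ times such a family. The precise form of (iv) is the following.

\emph{Let $W=(F,\bD,\bB)$ be uniformly smooth and satisfy the equations generated by $\oH^{(N)}$ and $[\cdot,\cdot]_\gc$ up to $O(\eps^p)$, where $p=N+1$ if $W$ is gyrotropic and $p=N$ otherwise. Assume $p\geq5$. Let $U^a=\Phi^{(p)}(W)$, where $\Phi^{(p)}$ is $\Phi$ truncated after order $\eps^p$. For every $k\geq8$ and all sufficiently small $\eps$, the solution $U$ of Eqs.~(\ref{vlasov})--(\ref{maxwell}) with data $U^a(0)+O(\eps^p)$ exists on $[0,T]$, and}
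\be
\sup_{0\leq t\leq T}\;\sum_{|\alpha|\leq k}\left\|(\eps\pa_z)^\alpha(U-U^a)\right\|_{L^2}\leq C_k\,\eps^p .
\label{error}
\ee
\emph{Such families $W$ exist, with $T>0$ independent of $N$, for every gyrotropic initial state. If the modulus $B_0$ is constant, they exist for every initial state.}

The freedom in the data allows physical initial conditions. The map $\Phi$ transports $F$ along formal vector fields of size $O(\eps)$. Truncating these fields and transporting exactly preserves positivity and total charge. If $W(0)$ satisfies Gauss's law, a gradient of size $O(\eps^p)$ added to $\bE_\mic$ then restores it for $U(0)$.

\subsection{Approximate solutions}

We first construct $W$. Remove the singular term $-\eps^{-1}\Omega\,\pa_\theta F$ from the equations. What remains is smooth in $\eps$ and commutes with $\mathsf T_\varphi$. At $\eps=0$ it consists of Maxwell's equations for $(\bD,\bB)$ with current $\hb\sum e\int Fu\,d^3v$, and of the transport of $F$ along
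\[
\dot\bx=u\hb,\qquad \dot u=\hb\cdot\Big(\kappa\bD-\frac\mu m\nabla B_0\Big),\qquad \dot\mu=0,\qquad
\dot\theta=u\,\hb\cdot\bR+\kappa\,\hb\cdot\bB+\frac{u\tau}2 .
\]
In the variables $z$, this vector field is smooth, divergence-free and affine in $(\bD,\bB)$, and it changes $|\bv|$ at a rate at most $|\kappa\bD|$. The limit system is thus symmetric hyperbolic with a coupling of order zero, like the Vlasov-Maxwell system. The usual energy method gives a smooth solution $W_0$ on some interval $[0,T]$.

The higher coefficients of $\sum_j\eps^jW_j$ solve the linearization about $W_0$, with smooth sources built from the lower coefficients. They exist on the same interval, with bounded velocity support. We truncate the series after $\eps^N$. For gyrotropic data, uniqueness makes each $W_j$ gyrotropic, so the removed term vanishes. For constant $B_0$, the removed term is restored by applying $\mathsf T_{B_0t/\eps}$, which preserves uniform smoothness.

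Next we show that $U^a=(f^a,\bE^a,\bB^a)$ solves Eqs.~(\ref{vlasov})--(\ref{maxwell}) up to $O(\eps^p)$. Since $\Phi$ is Poisson, it conjugates the vector field of $\oH$ to that of $\cH$ as formal series. Both vector fields are $O(\eps^{-1})$, so truncating $\Phi$ costs $O(\eps^p)$. Truncating $\oH$ costs $O(\eps^N)$ in general. At a gyrotropic state it costs only $O(\eps^{N+1})$, because the $\eps^{-1}$ part of the flow of each $\oH_j$ is then a transport along $\pa_\theta$, which leaves the state fixed. After these truncations, $\eps$ times the defect is a smooth function of $\eps$ that involves finitely many derivatives of $W$. Taylor's theorem turns the formal orders into uniform bounds.

\subsection{Stability}

Write $U-U^a=(g,\delta\bE,\delta\bB)$ and $\mathbf w=\kappa(\delta\bE+\bv\times\delta\bB)$. Let $\pa_t+V$ be the operator in Eq.~(\ref{vlasov}) with the fields $(\bE^a,\bB^a)$. Then
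\be
(\pa_t+V+\mathbf w\cdot\pa_\bv)\,g=-\mathbf w\cdot\pa_\bv f^a+O(\eps^p),
\label{diff}
\ee
and $(\delta\bE,\delta\bB)$ solves Maxwell's equations with the current of $g$, up to $O(\eps^p)$.

We call a coefficient or a vector field \emph{bounded} if it is bounded with all its $z$-derivatives on bounded velocity sets, uniformly in $t$ and $\eps$. Thus $V-\eps^{-1}\Omega\,\pa_\theta$ is bounded. We differentiate Eq.~(\ref{diff}) along the bounded vector fields
\be
Z_i=\eps\left\{\pa_{x_i}+\big[(\hb\times\pa_{x_i}\hb)\times\bv\big]\cdot\pa_\bv\right\},\qquad Z_{3+i}=\eps\,\pa_{v_i},\qquad Z_7=\eps V,
\ee
where $i=1,2,3$ now labels Cartesian components. Any field of the form $\eps\times$(bounded) is a bounded combination of $Z_1,\dots,Z_6$. Since $\Omega\neq0$, the field $\pa_\theta$ is a bounded combination of $Z_1,\dots,Z_7$.

The rotation included in $Z_i$ makes it commute with $\pa_\theta$. Also, $\pa_t\bE^a$ and $\pa_t\bB^a$ are bounded, by the approximate Maxwell equations. Modulo fields of the form $\eps\times$(bounded), the commutators are therefore
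\[
[\pa_t+V,Z_i]\equiv-(\pa_{x_i}\Omega)\,\pa_\theta,\qquad
[\pa_t+V,Z_{3+i}]\equiv\frac\Omega\eps\sum_{j,l}\varepsilon_{ijl}\,\hb_l\,Z_{3+j},\qquad
[\pa_t+V,Z_7]\equiv0,
\]
with $\varepsilon_{ijl}$ the Levi-Civita symbol. The only singular term has the form $\eps^{-1}A(\bx)Z$, with an antisymmetric matrix $A$. Each $Z_j$ applied to a function of $\bx$ gains a factor $\eps$. For an ordered product $Z^I$ of length $|I|$, we obtain
\be
[\pa_t+V,Z^I]=\frac1\eps\sum_{|J|=|I|}A_{IJ}Z^J+\sum_{|J|\leq|I|}C_{IJ}Z^J .
\label{comm}
\ee
Here the $C_{IJ}$ are bounded, and $A_{IJ}$, the sum of the actions of $A$ on each index, is antisymmetric. Now define
\[
\cN^2=\sum\sum_{|I|\leq k}\|Z^Ig\|_{L^2}^2+\sum_{|\alpha|\leq k}\|(\eps\nabla)^\alpha(\delta\bE,\delta\bB)\|_{L^2}^2 .
\]
This quantity controls the norm in Eq.~(\ref{error}). We estimate it while the velocity support of $g$ stays in a fixed ball.

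The field $V+\mathbf w\cdot\pa_\bv$ is divergence-free, and the singular term of Eq.~(\ref{comm}) cancels in $d\cN^2/dt$ by antisymmetry. The weighted derivatives of the current of $g$ and of $\mathbf w\cdot\pa_\bv f^a$ are at most $C\cN$ in $L^2$. It remains to treat $\mathbf w\cdot\pa_\bv=\eps^{-1}\sum_iw_iZ_{3+i}$. Each $[Z_j,Z_{3+i}]$ is of the form $\eps\times$(bounded), so $[Z^I,\mathbf w\cdot\pa_\bv]g$ is a bounded combination of products
\[
\eps^{-1}\,(\eps\nabla)^\alpha(\delta\bE,\delta\bB)\;Z^Jg,\qquad |\alpha|,|J|\leq k,\quad |\alpha|+|J|\leq k+1 .
\]
For $k\geq8$, one of the two factors carries at most $k-4$ derivatives. The six-dimensional Sobolev inequality $\|\psi\|_{L^\infty}\leq C\eps^{-3}\sum_{|\beta|\leq4}\|(\eps\pa_z)^\beta\psi\|_{L^2}$ bounds that factor by $C\eps^{-3}\cN$. Altogether,
\be
\frac{d\cN}{dt}\leq C\left(\cN+\eps^{-4}\cN^2+\eps^p\right),\qquad \cN(0)\leq C\eps^p .
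\ee

As long as $\cN\leq\eps^4$, the electric field is uniformly bounded. The magnetic force does no work, so the velocity support does stay in a fixed ball. Gronwall's lemma then gives $\cN\leq C_k\eps^p$, which is smaller than $\eps^4/2$ for small $\eps$ because $p\geq5$. By continuity and the continuation criterion, the solution exists on all of $[0,T]$ and satisfies Eq.~(\ref{error}). This proves (iv).

We do not claim that the series converge, or that the truncated equations are well posed beyond the perturbative solutions built above. The ordering in Eq.~(\ref{vlasov}) makes the gyration faster than the plasma and light waves that the reduced system retains. Dense plasmas and fields that vary on the gyroradius scale therefore lie outside these results. So does relativistic motion, for which the gyrofrequency depends on the energy and the denominator in Eq.~(\ref{solution}) can vanish on the diagonal.

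\end{document}
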